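\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Berge knots and the five chain link]{Berge knots and the minimally
twisted five chain link: a proof by two twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Baker's theorem that ten of Berge's twelve families
of knots have surgery descriptions on the minimally twisted five chain link
(MT5C). The same two twists carry one component of the MT5C to the dual knot
in every family. The rest is arithmetic with vectors in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Berge \cite{berge} lists twelve families of knots in $S^3$ with integral lens
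space surgeries. Families (I)--(VI) come from knots in solid tori, and families
(IX)--(XII) are called sporadic. Baker \cite{bakerII} proved that these ten
families all arise from one link, the minimally twisted five chain link, or
MT5C.

\begin{thm}[Baker]
Let $K$ belong to one of Berge's families \textup{(I)--(VI)} or
\textup{(IX)--(XII)}. Then the exterior of $K$ is a Dehn filling of the exterior
of the MT5C. Moreover, some surgery on four components of the MT5C, or of its
mirror image, returns $S^3$ and turns the fifth component into $K$.
\end{thm}

Baker's proof consists of eight separate sequences of isotopies and Kirby
moves, each starting from one of Berge's R-R diagrams. We work instead with
Berge's description of the dual knots in the lens spaces, which consists of
two integers for each knot. We draw the MT5C as a Hopf link, two curves on
tori between its components, and a crossing circle. Twisting along the two
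curves turns the crossing circle into a union of two straight arcs, and two
inequalities guarantee that this is the dual knot. In \S\ref{sec:proof} we
check these inequalities, which proves the first assertion and gives explicit
surgery coefficients. In \S\ref{sec:slopes} we locate the meridian of $K$,
which proves the second.

The MT5C is hyperbolic \cite[Theorem 5.1]{nr}, and Dehn filling decreases
volume \cite[Chapter 6]{thurston}. This gives Baker's volume bound.

\begin{cor}
No hyperbolic knot in these ten families has volume greater than that of the
MT5C.
\end{cor}

Volumes in families (VII) and (VIII) are unbounded \cite{bakerI}, so the
theorem does not extend to them.

\subsection{Acknowledgements}
The theorem and corollary are Baker's; only the proof is offered as new, and
it uses nothing from \cite{bakerI,bakerII}. The passage to dual simple knots
is due to Berge \cite{berge}, and the form of his list used here is due to
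Rasmussen \cite{rasmussen}. Straight arcs on a flat Heegaard torus are used to
study simple knots and $1$-bridge braids by Greene, Lewallen and Vafaee
\cite{glv}. Deruelle, Miyazaki and Motegi \cite{dmm} obtain Berge knots by a
different twisting construction, starting from torus knots in $S^3$. The
symmetry used in \S\ref{sec:slopes} was found by Martelli, Petronio and
Roukema \cite{mpr}.

\section{Proof of Theorem}\label{sec:proof}

Homeomorphisms are allowed to reverse orientation. For vectors in $\R^2$ we
write $\alpha\wedge\beta=\alpha_1\beta_2-\alpha_2\beta_1$.

\subsection{The dual knots}\label{sub:dual}

Take a genus one Heegaard diagram of a lens space whose two curves meet
minimally, and mark two points off the curves. For each curve, join the points
by an arc missing that curve, and push the arc into the corresponding solid
torus. The resulting knot is called \emph{simple}. Each homology class contains
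exactly one simple knot \cite[\S\S1, 2.1]{rasmussen}.

For coprime integers $p\neq0$ and $k$, let $K^*(p,k)$ be the simple knot, in a
lens space of order $|p|$, that is homologous to $\pm k$ times one Heegaard
core and to $\pm k^{-1}$ times the other. This determines the lens space and
the knot up to homeomorphism: it is Rasmussen's $K(|p|,q,k)$ with
$q\equiv\pm k^2$. The signs of $p$ and $k$ do not matter.

The \emph{dual} of a Berge knot $K$ is the core of its lens space surgery, and
it has the same exterior as $K$. Berge showed that the dual is simple and
computed its homology class \cite[Theorem 2 and Lemma 3]{berge}. We use the
result as tabulated in \cite[\S6.2]{rasmussen} and \cite[\S1.2]{greene}: for
the ten families, the dual is $K^*(p,k)$, where for some integers $i$, $e$ and
$d>0$ one of the following holds.
\[
\begin{array}{lll}
\text{(I), (II)} & p=ik-1, & k>0,\quad g=\gcd(i,k)=1\text{ or }2;\\
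\text{(III)} & p\equiv d(1-2k)\pmod{k^2}, & de=1+k,\quad e\text{ odd};\\
\text{(IV)} & p\equiv d(1-k)\pmod{k^2}, & de=1+2k;\\
\text{(V)} & p\equiv d(k-1)\pmod{k^2}, & de=1-k,\quad d\text{ odd};\\
\text{(IX)--(XII)} & 11p=2k^2+k+1, & k\equiv2\text{ or }3\pmod{11}.
\end{array}
\]
We have merged the subfamilies of those tables by allowing $p$ and $k$ to be
negative. As noted there, type (VI) is contained in type (V). If $d=1$ in (IV)
then the knot is also of type (I), so in (IV) we assume $d\geq3$.

If $k\equiv\pm1\pmod p$, the dual is a Heegaard core. Then $K$ is the unknot,
which is already a component of the MT5C. We exclude this case from now on, so
$|k|\geq2$ and $|p|\geq3$.

\subsection{The MT5C and two twists}\label{sub:link}

Let $T=\R^2/\Z^2$ have coordinates $(x,y)$, and put $u=(1,0)$ and $v=(0,1)$.
Write
\[
S^3=V\cup\bigl(T\times[-3,3]\bigr)\cup W,
\]
where the solid torus $V$ is attached at the bottom with meridian $u$, and $W$
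is attached at the top with meridian $v$. Fix $0<s,t<1$ and let $\sigma\subset
T$ be the segment from $-\frac12(s,t)$ to $\frac12(s,t)$. Let $C_2$ and $C_3$
be the cores of $V$ and $W$, and let
\[
C_1=\{y=0\}\times\{-1\},\qquad C_4=\{x=0\}\times\{1\},\qquad
C_5=\partial\bigl(\sigma\times[-2,2]\bigr).
\]
Thus $C_5$ encircles the single crossing of $C_1$ and $C_4$ in the projection
to $T$; see Figure~\ref{fig}.

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw[gray] (-1.4,-1.4) rectangle (1.4,1.4);
\draw[thick] (-1.4,0)--(-0.18,0);
\draw[thick] (0.18,0)--(1.4,0) node[right]{$C_1$};
\draw[thick] (0,-1.4)--(0,1.4) node[above]{$C_4$};
\draw[ultra thick] (-0.7,-0.7)--(0.7,0.7) node[above right]{$C_5$};
\begin{scope}[shift={(4.5,0.7)},scale=0.7]
\fill[gray!25] (2,0) rectangle (3,1);
\foreach \i in {0,...,3} {\foreach \j in {-3,...,1} {\fill (\i,\j) circle (1.3pt);}}
\draw[thick] (0,0)--(2.6,0.6)--(2,-3);
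\node[left] at (0,0) {$0$};
\node[above] at (2.6,0.55) {$a$};
\node[below] at (2,-3) {$\gamma$};
\end{scope}
\end{tikzpicture}
\caption{Left: $C_1$, $C_4$ and $C_5$, projected to $T$. Right: $C_5$ after the
two twists, projected to $T$ and lifted to $\R^2$.}
\label{fig}
\end{figure}

The link $C_1\cup\dots\cup C_5$ is the MT5C. To see this, extend each vertical
annulus $x=\text{const}$ over $V$ and $W$ to a disk bounded by $C_2$, and each
annulus $y=\text{const}$ to a disk bounded by $C_3$. Let $D_2$ be the disk
$x=\frac12$ and $D_3$ the disk $y=\frac12$. Let $D_1$ be the part of the disk
$y=0$ below $C_1$, let $D_4$ be the part of the disk $x=0$ above $C_4$, and let
$D_5=\sigma\times[-2,2]$. Then $\partial D_i=C_i$, cyclically consecutive disks
meet in one clasp, and all other pairs are disjoint. Take the union of the
disks $x=0$ and $x=\frac12$ as projection sphere. Then $D_2$ and $D_4$ lie in
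the sphere, $D_1$ and $D_3$ are perpendicular to it, and $D_5$ joins $D_4$ to
$D_1$ along an arc in the sphere, at a constant angle and so without twisting.
This is the definition of the MT5C, up to mirror image \cite[\S1]{kpr}.

Orient $C_1,C_3$ along $u$ and $C_2,C_4$ along $v$. Orient $C_5$ so that its
bottom side runs along $(s,t)$, and orient $S^3$ so that $\lk(C_2,C_3)=1$. Then
$(u,v)$ is a meridian-longitude pair for $C_2$, and $(v,u)$ is one for $C_3$.
The bottom side of $C_5$ crosses $D_1$ in the same direction as $C_2$, and the
top side crosses $D_4$ in the direction opposite to $C_3$. So consecutive
components have linking number $1$, except that $\lk(C_4,C_5)=-1$.

Recall the effect of $r$ full twists along a disk bounded by a component $U$ of
a surgery diagram \cite[\S9.H]{rolfsen}. The coefficient $c$ of $U$ becomes
$1/(r+1/c)$. For other components $C$ and $C'$, the coefficient of $C$ increases
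by $r\lk(U,C)^2$, and $\lk(C,C')$ increases by $r\lk(U,C)\lk(U,C')$.

\begin{prop}
Let $\alpha$, $\beta$ and $\gamma=(n,m)$ be vectors in $\Z^2$, and put
\[
p=\alpha\wedge\beta,\qquad k=\gamma\wedge\beta,\qquad k'=\alpha\wedge\gamma.
\]
Suppose that $p\ne0$ and $kk'\equiv1\pmod p$, and that some vector $a=(n+s,t)$
with $0\le s,t\le1$ satisfies
\begin{equation}\label{eq:ineq}
|\alpha\wedge a|<1,\qquad |\beta\wedge(\gamma-a)|<1.
\end{equation}
Then surgery on $C_1,C_2,C_3,C_4$ with coefficients
\begin{equation}\label{eq:coeff}
-\frac1n,\qquad \frac{\alpha_1}{\alpha_2}-n,\qquad
\frac{\beta_2}{\beta_1}+m,\qquad \frac1m
\end{equation}
turns $C_5$ into $K^*(p,k)$.
\end{prop}

\begin{proof}
The vectors $\alpha$ and $\beta$ are primitive because $k'$ and $k$ are prime
to $p$. The inequalities \eqref{eq:ineq} are strict, so we may move $a$ slightly
to get $0<s,t<1$. Use this $(s,t)$ to draw the link.

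Twist $n$ times along $D_1$ and $-m$ times along $D_4$. The coefficients of
$C_1$ and $C_4$ become $\infty$, and we erase these components. Those of $C_2$
and $C_3$ become $\alpha_1/\alpha_2$ and $\beta_2/\beta_1$. The surgered
manifold is therefore the lens space obtained from $T\times[-3,3]$ by filling
along $\alpha$ at the bottom and $\beta$ at the top.

On each torus below $C_1$, the first twist is the Dehn twist $v\mapsto v+nu$. It
takes the bottom side of $C_5$ to an arc with displacement $(s,t)+nu=a$. This
arc is still a graph over a $y$-interval of length $t<1$, so it can be
straightened in its torus, fixing its ends. Likewise the second twist acts by
$u\mapsto u-mv$ above $C_4$, and takes the top side of $C_5$ to a straight arc
with displacement $-(s,t)+mv=\gamma-a$.

The function $z\mapsto\alpha\wedge z$ induces a fibration $T\to\R/\Z$ whose
fibers are the closed geodesics of slope $\alpha$. By \eqref{eq:ineq}, the
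bottom arc misses one of these fibers. Similarly the top arc misses a closed
geodesic of slope $\beta$. The two geodesics meet minimally and form a Heegaard
diagram of the lens space. So $C_5$ has become a simple knot, with the ends of
$\sigma$ as marked points. It is homotopic to a loop of class $\gamma$ on $T$,
and hence homologous to $\pm k$ times the top core and $\pm k'$ times the
bottom core. Thus it is $K^*(p,k)$.
\end{proof}

It remains to supply $\alpha,\beta,\gamma$ and $a$ for each pair $(p,k)$ in
\S\ref{sub:dual}. In each case we also record the integer $M$ with $kk'=1+Mp$.

\subsection{Types (I)--(VI)}\label{sub:solid}

In types (I) and (II), choose $j$ with $ij\equiv-g\pmod k$ and $0\le j<k/g$. In
the other types put $\nu=(e-1)/2$. Define $\gamma$, $\beta$ and $M$ by the
following table, and let $\omega=k\gamma-M\beta$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
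 & \gamma=(n,m) & \beta & M & \omega\\ \hline
\text{(I), (II)} & (-g,0) & (-j,\,-k/g) & 1 & (j-gk,\ k/g)\\
\text{(III)} & (1,-\nu) & (d,\ (1+\nu)d-1) & -e & (2k+1,\ k-\nu)\\
\text{(IV)} & (\nu,-1) & (\frac{d-1}2,\ d) & -e & (k\nu+k-\nu,\ k+1)\\
\text{(V)} & (2\nu,2) & (\frac{d-1}2,\,-d) & e & (2k\nu+\frac k2+\nu,\ k+1)
\end{array}
\]
These are integer vectors. In every row $\gamma\wedge\beta=k$, and so
$\omega\wedge\beta=k^2$.

We claim that $p\omega\equiv\beta\pmod{k^2}$. In the first row,
\[
p\omega-\beta=\bigl(k(ij+g)-igk^2,\ (i/g)k^2\bigr).
\]
In the other rows one coordinate of $\beta$ is $\pm d$, and in that coordinate
the claim reads
\[
d(1-2k)(1+2k)\equiv d,\qquad d(1-k)(1+k)\equiv d,\qquad d(k-1)(k+1)\equiv-d,
\]
respectively. The claim for the other coordinate follows, because
$(p\omega-\beta)\wedge\beta=pk^2$ and $d$ is prime to $k$. We may therefore put
\[
\alpha=(p\omega-\beta)/k^2\in\Z^2 .
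\]
Then $\alpha\wedge\beta=p$ and $\alpha\wedge\omega=1$. The second equation says
that $kk'-Mp=1$.

Let $a=\omega/\ell$, where $\ell=k+1$ if $k>0$ and $\ell=k$ if $k<0$. Then
\[
\alpha\wedge a=\frac1\ell,\qquad
\beta\wedge(\gamma-a)=\frac{k^2}{\ell}-k=-\frac{k}{k+1}\ \text{ or }\ 0,
\]
so \eqref{eq:ineq} holds. Finally, $(s,t)=a-(n,0)$ is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
 & k>0 & k<0\\ \hline
\text{(I), (II)} & (j+g,\ k/g)/(k+1) & \\
\text{(III)} & (k,\ k-\nu)/(k+1) & (1+\frac1k,\ 1-\frac\nu k)\\
\text{(IV)} & (k-2\nu,\ k+1)/(k+1) & (1-\frac\nu k,\ 1+\frac1k)\\
\text{(V)} & (\frac k2-\nu,\ k+1)/(k+1) & (\frac12+\frac\nu k,\ 1+\frac1k)
\end{array}
\]
In the first row $j+g\le k+1$. The equations for $de$ show that $2\nu=e-1$ lies
weakly between $0$ and $k$ in (III) and (IV), using $d\ge3$ in (IV), and weakly
between $0$ and $-k$ in (V). So every entry lies in $[0,1]^2$, and the
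Proposition applies.

\subsection{Sporadic knots}\label{sub:sporadic}

Write $k=11J+n$ with $n=2$ or $3$. The two cases with $J=0$ are unknots, so
$J\neq0$. Take the following vectors.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccc|c}
\gamma=(n,m) & \alpha & \beta & \alpha\wedge\beta=p\\ \hline
(2,-3) & (6J+1,\ 2J+1) & (J,\ 4J+1) & 22J^2+9J+1\\
(3,-2) & (8J+2,\ 2J+1) & (J,\ 3J+1) & 22J^2+13J+2
\end{array}
\]
In both rows $\gamma\wedge\beta=k$ and $k'=-(2k+1)$. Hence $kk'=1-11p$ and
$M=-11$. For $a=(n+1-\xi,\,1-\eta)$ we have, in both rows,
\[
\alpha\wedge a=-2+(2J+1)\xi-\alpha_1\eta,\qquad
\beta\wedge(\gamma-a)=1-\beta_2\xi+J\eta .
\]
If $J>0$, take $(\xi,\eta)=(\frac4{8J+3},0)$. The two numbers are then
$-1+\frac1{8J+3}$ and $1-\frac{4\beta_2}{8J+3}$, where $0<\beta_2\le4J+1$. If
$J<0$, take $(\xi,\eta)=(0,-\frac1{3J})$. The first number is then $\frac1{3J}$
or $\frac{2(J+1)}{3J}$, and the second is $\frac23$. In all cases
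$(\xi,\eta)\in[0,1]^2$ and \eqref{eq:ineq} holds, so the Proposition applies.

\subsection{Summary of the surgery descriptions}\label{sub:summary}

In every case the dual of $K$ is the image of $C_5$ under the surgery
\eqref{eq:coeff}, whose coefficients are listed below. Here $*$ stands for
$\alpha_1/\alpha_2-n$, with $\alpha$ as in \S\ref{sub:solid}.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccc|c}
 & C_1 & C_2 & C_3 & C_4 & nm-n+m-M\\ \hline
\text{(I), (II)} & \frac1g & * & \frac{k}{gj} & \infty & g-1\\
\text{(III)} & -1 & * & \frac{d-1}{d} & -\frac1\nu & 0\\
\text{(IV)} & -\frac1\nu & * & \frac{d+1}{d-1} & -1 & 0\\
\text{(V), (VI)} & -\frac1{2\nu} & * & -\frac2{d-1} & \frac12 & 1\\
\text{sporadic, }k=11J+2 & -\frac12 & \frac{2J-1}{2J+1} & \frac{J+1}J & -\frac13 & 0\\
\text{sporadic, }k=11J+3 & -\frac13 & \frac{2J-1}{2J+1} & \frac{J+1}J & -\frac12 & 0
\end{array}
\]
Since $K$ and its dual have the same exterior, the first assertion of the
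theorem follows. \qed

\section{Slopes}\label{sec:slopes}

In these descriptions the slope $\infty$ on $C_5$ gives the lens space. To prove
the second assertion, we find the slope that gives $S^3$ and move it to $\infty$
by a symmetry.

\subsection{The meridian of $K$}

Berge's surgeries are integral, so the meridian of $K$ is an integer slope $c$
on $C_5$. After the two twists, $C_5$ has coefficient $c+n-m$, and it links
$C_2$ and $C_3$ respectively $n$ and $m$ times. The first homology of the
surgered manifold therefore has a presentation matrix with determinant
\[
\det\begin{pmatrix}
\alpha_1&\alpha_2&n\alpha_2\\
\beta_1&\beta_2&m\beta_1\\
n&m&c+n-m
\end{pmatrix}
=kk'+p(c+n-m-nm)=1+p(M+c+n-m-nm).
\]
This must be $\pm1$, and $|p|\ge3$. Hence $c=nm-n+m-M$, which is $0$ or $1$ by
the table in \S\ref{sub:summary}.

\subsection{Moving the meridian to $\infty$}

Let $X$ be the exterior of the MT5C, viewed inside $T\times[-3,3]$. The
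following is contained in \cite[\S1.2]{mpr}; we include a proof to fix the
signs.

\begin{lem}
For $c=0$ and for $c=1$, some homeomorphism of $X$ preserves the boundary torus
at $C_5$ and takes the slope $c$ on it to $\infty$.
\end{lem}

\begin{proof}
Since $C_5$ is a crossing circle, one full twist along $D_5$, in the
appropriate direction, changes the crossing of $C_1$ and $C_4$. Up to isotopy,
this exchanges their levels. It raises $\lk(C_1,C_4)$ from $0$ to $1$, so it is
the twist with $r=-1$. It therefore takes the slope $1$ on $C_5$ to $\infty$,
and the slope $0$ on $C_1$ to $-1$.

Reversing the interval $[-3,3]$ carries the exterior of the new link back to
$X$. This map reverses orientation. It preserves the meridians of $C_1$ and
$C_5$, and also their longitudes, which are given by the level torus and by
$D_5$. So it negates slopes on these two components. The composite homeomorphism
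of $X$ takes $1$ to $\infty$ on $C_5$, and $0$ to $1$ on $C_1$. Conjugating it by
a rotation of the chain, which permutes the components cyclically and preserves
slopes, gives a homeomorphism taking $0$ to $1$ on $C_5$. The lemma follows.
\end{proof}

Apply this homeomorphism to the four filling slopes of \S\ref{sub:summary}. The
new filling of $X$ is again the exterior of $K$, and the meridian of $K$ is now
the meridian of $C_5$. So surgery on the other four components returns $S^3$ and
turns $C_5$ into $K$ or its mirror image. In the latter case, reflect the whole
description. This proves the second assertion of the theorem. \qed

\end{document}
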